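\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\A{{\mathcal A}}
\def\L{{\mathcal L}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\eqd{\stackrel{d}{=}}

\title[Adapted processes with a prescribed law]{Denseness of adapted processes with a prescribed law}
\author{Claude}
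\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beiglb\"ock and Lacker showed that, in finite discrete time, a process $X$ which is compatible with a nonatomic process $Y$ can be approximated, jointly in law with $Y$, by $Y$-adapted processes having exactly the law of $X$. We study how far this extends. It holds for all processes on a given countable time set if and only if that set is well-ordered. In continuous time it holds, subject to a necessary and sufficient condition at time zero, whenever one of the two processes is Gaussian or L\'evy, or is obtained from such a process by immersion or a locally absolutely continuous change of measure. The other process is arbitrary. For a Brownian motion $Y$, the condition is that the germ $\sigma$-field of $X$ be trivial. In general the statement fails, even for two continuous martingales with trivial germs, but an arbitrarily short look-ahead restores it.
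\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be stochastic processes with natural filtrations $\FF^X$ and $\FF^Y$. One calls $X$ \emph{compatible} with $Y$ if $\F^X_t$ and $Y$ are conditionally independent given $\F^Y_t$ for each $t$. We call the pair $(Y,X)$ \emph{approximable} if there are $\FF^Y$-adapted processes $X^k$ such that
\[
X^k\eqd X \ \text{ for all } k, \qquad (Y,X^k)\Rightarrow (Y,X).
\]
Approximability implies compatibility. The main theorem of Beiglb\"ock and Lacker \cite[Theorem 1.1]{BL} is the converse for the time set $\{1,\ldots,N\}$, when $Y_1$ is nonatomic. In continuous time they prove the converse only without the constraint $X^k\eqd X$, and they leave open when the constraint can be kept. They point out one obstruction \cite[Section 5.4]{BL}: by Blumenthal's law, a process with a nontrivial germ $\sigma$-field has no copy adapted to a Brownian motion.

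We begin with two extensions of their theorem. Processes take values in Polish spaces. In continuous time they are c\`adl\`ag and their filtrations are augmented, so that $\F^X_0$ is the germ $\sigma$-field of $X$.

\begin{theorem}[Discrete time]\label{th:discrete}
For a nonempty countable set $T\subset\R$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is well-ordered.
\item Whenever $X$ and $Y$ are indexed by $T$, $\bigcap_{t\in T}\F^Y_t$ is nonatomic, and $X$ is compatible with $Y$, the pair $(Y,X)$ is approximable.
\end{enumerate}
\end{theorem}

Thus the theorem of \cite{BL} is true on $\N$ and false on $-\N$. For finite $T$ and for $T=\N$ we also identify the approximable pairs without any nonatomicity assumption (Corollary \ref{co:atoms}).

In continuous time, we call a process \emph{delayable} if it can be approximated by copies of itself which use independent randomness and consult the original only at finitely many times (Definition \ref{def:delay}). This is a property of the filtration. Gaussian and L\'evy processes have it, and it passes to immersed subfiltrations and to locally absolutely continuous laws (Proposition \ref{pr:examples}). It therefore holds for fractional Brownian motion, for solutions of possibly degenerate Lipschitz SDEs, and for their Girsanov transforms.

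\begin{theorem}[Continuous time]\label{th:continuous}
Let $X$ and $Y$ be indexed by $[0,\infty)$, with $\F^Y_t$ nonatomic for every $t>0$. Assume that at least one of the two processes is delayable. Then the following are equivalent:
\begin{enumerate}[(i)]
\item Every compatible coupling of the laws of $Y$ and $X$ is approximable.
\item $\F^Y_0$ is nonatomic or $\F^X_0$ is trivial.
\end{enumerate}
In particular, if $Y$ is a Brownian motion started at $0$ and $X$ is any process, then $(Y,X)$ is approximable if and only if $X$ is compatible with $Y$ and $\F^X_0$ is trivial.
\end{theorem}

For Brownian motion, then, the obstruction noticed in \cite{BL} is the only one. It is natural to conjecture the same for all processes, that is, to hope that delayability can be dropped. This is false.

\begin{theorem}\label{th:counter}
For each $\epsilon>0$ there are continuous real martingales $X$ and $Y$, started at $0$, with volatilities in $[1,2]$ and trivial germs, and a continuous function $c:C(\R_+)^2\to[0,1]$, such that:
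\begin{enumerate}[(i)]
\item $X$ is compatible with $Y$, and $\E[c(Y,X)]\le\epsilon$.
\item $\FF^Y$-adapted processes $X'\eqd X$ exist, and all of them satisfy $\E[c(Y,X')]\ge1-\epsilon$.
\end{enumerate}
The bound in (ii) persists if $\FF^Y$ is enlarged at time zero by any independent random variable.
\end{theorem}

The failure depends on the two processes being exactly synchronized, as our last result shows.

\begin{theorem}\label{th:ahead}
Let $X$ and $Y$ be indexed by $[0,\infty)$, with $\F^Y_t$ nonatomic for every $t>0$. Then $X$ is compatible with $Y$ if and only if there are processes $X^k\eqd X$, adapted to $(\F^Y_{t+1/k})_{t\ge0}$, with $(Y,X^k)\Rightarrow(Y,X)$. Moreover, for all but countably many $h>0$, every coupling of the two laws which is compatible relative to $(\F^Y_{t+h})_{t\ge0}$ is approximable relative to this same filtration.
\end{theorem}

Two questions are not settled here. We give no necessary and sufficient condition for a pair of continuous-time processes neither of which is delayable. We also do not treat continuous-time sources $Y$ whose filtration has atoms at positive times.

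\subsection{Optimal transport}
Let $\nu$ and $\mu$ be the laws of $Y$ and $X$. As in \cite{BL}, write $\Pi^c(\nu,\mu)$ for the compatible, or \emph{causal} \cite{Las}, couplings, and $\Pi^c_0(\nu,\mu)$ for those induced by adapted maps. Our positive results say that $\Pi^c_0(\nu,\mu)$ is dense in $\Pi^c(\nu,\mu)$. By uniform integrability, denseness gives
\[
\inf_{\pi\in\Pi^c_0(\nu,\mu)}\int c\,d\pi=\min_{\pi\in\Pi^c(\nu,\mu)}\int c\,d\pi
\]
for every continuous cost with $|c(y,x)|\le a(y)+b(x)$, where $a\in L^1(\nu)$ and $b\in L^1(\mu)$. So the causal Monge and Kantorovich problems have the same value in the setting of Theorem \ref{th:continuous}(ii). In Theorem \ref{th:counter} the two values are nearly as far apart as the range of $c$ permits.

\subsection{Earlier work}
The earlier continuous-time denseness results with two fixed marginals that we know of concern \emph{bicausal} couplings of special laws. \'Emery \cite{Em} treats two Brownian motions of the same dimension. Cont and Lim \cite{CL} extend his theorem to laws of SDEs with pathwise unique strong solutions and invertible diffusion coefficients. Beiglb\"ock, Pammer and Schrott \cite{BPS} prove a bicausal theorem in finite discrete time. These papers obtain bicausal approximating maps, which we do not. On the other hand, Theorem \ref{th:continuous} covers all causal couplings and leaves one marginal arbitrary. Look-aheads as in Theorem \ref{th:ahead} are used by Bartl et al.\ \cite{BBPSZ} to define an adapted Wasserstein distance, and by Jiang and Lim \cite{JL} to prove stability of causal transport.

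Several ingredients are borrowed. From \cite{BL} comes the plan of replacing $Y$ by a finitely valued process, extracting an independent uniform variable, and correcting the marginal. Our extraction uses Lyapunov's theorem, as in Dvoretzky, Wald and Wolfowitz \cite{DWW}. Time zero is handled by a form of Vershik's lacunary isomorphism theorem \cite{Ve68,ES}. The main counterexample is built from the split-word process of Vershik and Smorodinsky \cite{Sm,ES,Ce}, and the counting argument is modeled on Vershik's entropy of dyadic filtrations \cite{Ve17}.

\subsection{Organization of the paper}
Section \ref{se:prelim} contains the setting and two lemmas. Section \ref{se:discrete} treats well-ordered time. Section \ref{se:continuous} proves Theorems \ref{th:continuous} and \ref{th:ahead}, and Section \ref{se:examples} supplies delayable processes. The counterexamples, which prove Theorem \ref{th:counter} and complete Theorem \ref{th:discrete}, are in Section \ref{se:counter}.

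\subsection*{Notation}
We write $\L(\cdot)$ and $\L(\cdot\,|\,\cdot)$ for laws and conditional laws, and $\|\alpha-\beta\|=\sup_A|\alpha(A)-\beta(A)|$. For a sequence $(Z_k)$, the symbols $Z_{<k}$ and $Z_{\le k}$ denote initial segments. ``Uniform'' without qualification means uniform on $[0,1]$. Measurability and inclusions of $\sigma$-fields are understood modulo null sets. In this sense every sub-$\sigma$-field of the Borel sets of a Polish probability space is generated by one $[0,1]$-valued variable.

\section{Preliminaries}\label{se:prelim}

\subsection{Couplings as operators}
Fix $T\subset\R$ and Polish probability spaces $(\Y,\nu)$ and $(\X,\mu)$, with filtrations $\FF=(\F_t)_{t\in T}$ and $\GG=(\G_t)_{t\in T}$ of Borel sets. We assume that $\GG$ generates the Borel $\sigma$-field, and that $\FF$ does too except in Section \ref{se:discrete}. The coordinates on $\Y\times\X$ are $(Y,X)$. For $u\le\infty$ let $\F_{u-}=\bigvee_{t<u}\F_t$, and similarly for $\GG$.

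We identify a coupling $\pi\in\Pi(\nu,\mu)$ with the operator
\[
K:L^2(\mu)\to L^2(\nu),\qquad Kg(Y)=\E_\pi[g(X)\,|\,Y].
\]
The operators arising in this way are the \emph{Markov operators}: the positive ones with $K1=1$ and $K^*1=1$. They are contractions in $L^1$ and $L^2$, and their products and adjoints are again Markov. By \cite[Lemma 2.5]{BL}, $\pi_j\to\pi$ weakly if and only if $\int f(y)g(x)\,d\pi_j\to\int f(y)g(x)\,d\pi$ for all bounded Borel $f,g$. This is convergence in the weak operator topology, for which multiplication is separately continuous.

A coupling belongs to $\Pi^c=\Pi^c(\nu,\mu)$ if
\begin{equation}\label{eq:causal}
KL^2(\G_t)\subset L^2(\F_t)\qquad\text{for all } t\in T.
\end{equation}
This is the compatibility condition, and it shows that $\Pi^c$ is closed. By continuity of $K$, \eqref{eq:causal} then also holds for $\G_{u-}$ and $\F_{u-}$. A Borel map $\Phi:\Y\to\X$ is \emph{adapted} if $\Phi^{-1}(\G_t)\subset\F_t$ for all $t$. The set $\Pi^c_0\subset\Pi^c$ consists of the couplings $\L_\nu(Y,\Phi(Y))$ with $\Phi$ adapted and $\nu\circ\Phi^{-1}=\mu$.

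Finitely valued functions are dense in $L^2(\nu)$. Hence, to show that $\pi\in\overline{\Pi^c_0}$, it suffices to find, for each finitely valued Borel function $\xi$ on $\Y$, adapted maps $\Phi$ with law $\mu$ for which
\begin{equation}\label{eq:goal}
\|\L_\nu(\xi,\Phi)-\L_\pi(\xi,X)\|
\end{equation}
is arbitrarily small.

\subsection{Two lemmas}

\begin{lemma}\label{le:uniforms}
Let $\A_1,\A_2,\ldots$ be nonatomic $\sigma$-fields on $(\Y,\nu)$, and let $\theta$ be a finitely valued random variable. There are $\A_k$-measurable uniform variables $U_k$ such that $\theta,U_1,U_2,\ldots$ are independent.
\end{lemma}
\begin{proof}
If $\eta$ is finitely valued, the vector measure $A\mapsto(\nu(A\cap\{\eta=i\}))_i$ is nonatomic on $\A_k$. By Lyapunov's convexity theorem it takes half of its total value on some set. Thus $\A_k$ carries a fair bit independent of $\eta$. Enumerate $\N^2$ and successively choose $\A_k$-measurable fair bits $b_{k,j}$, each independent of the vector formed by $\theta$ and the finitely many earlier bits. Put $U_k=\sum_{j\ge1}2^{-j}b_{k,j}$.
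\end{proof}

The next lemma corrects a law without anticipation. It matters that the bound does not depend on $n$.

\begin{lemma}\label{le:repair}
Let $\alpha,\beta$ be laws on a product $S_0\times\cdots\times S_n$ of Polish spaces, with the same marginal on $S_0$ and with $\|\alpha-\beta\|\le\delta^2$, where $0<\delta<1$. Let $V\sim\alpha$, and let $U$ be an independent uniform variable. There is $V'\sim\beta$ such that $V_0'=V_0$, each $V'_k$ is a function of $(V_{\le k},U)$, and $\PP(V'\ne V)\le2\delta$.
\end{lemma}
\begin{proof}
Let $\alpha_k,\beta_k$ be the marginals on $S_0\times\cdots\times S_k$. Let $H_k$ be the positive set in a Hahn decomposition of $\beta_k-(1-\delta)\alpha_k$, with $H_0=S_0$. Put $G_k=\bigcap_{j\le k}H_j$, identifying sets with cylinders. Then
\[
\gamma_k:=\beta_k-(1-\delta)\,\alpha_k|_{G_k}\ge0 .
\]
The complement of $G_n$ is the disjoint union of the sets $G_{k-1}\setminus H_k$. Therefore $\beta(G_n^c)\le(1-\delta)\alpha(G_n^c)$, which gives $\alpha(G_n^c)\le\delta$.

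Split $U$ into independent uniform variables $U_0,\ldots,U_n$, and let $E_k=\{U_0>\delta,\ V_{\le k}\in G_k\}$. These events decrease. Put $V_0'=V_0$. For $k\ge1$, put $V'_k=V_k$ on $E_k$. On $E_k^c$, use $U_k$ to draw $V'_k$ from the conditional law under $\gamma_k$ of the last coordinate given the others, evaluated at $V'_{<k}$.

Suppose that $V'_{<k}\sim\beta_{k-1}$. On $E_k$ we have $V'_{\le k}=V_{\le k}$, and this event contributes $(1-\delta)\alpha_k|_{G_k}$ to the law of $V'_{\le k}$. By subtraction, the contribution of $E_k^c$ to the law of $V'_{<k}$ is the corresponding marginal of $\gamma_k$. Its contribution to the law of $V'_{\le k}$ is therefore $\gamma_k$, and so $V'_{\le k}\sim\beta_k$. Finally, $\PP(V'\ne V)\le\PP(E_n^c)\le2\delta$.
\end{proof}

\section{Well-ordered time}\label{se:discrete}

In this section $T$ is well-ordered, with least element $t_*$. The following proposition is the main construction. The variable $R$ may be taken constant on a first reading; it is needed in Section \ref{se:continuous}.

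\begin{proposition}\label{pr:main}
Let $\pi\in\Pi^c$, let $\xi$ be a finitely valued Borel function on $\Y$, and let $0<\delta<1$. There is a finitely valued Borel function $\theta$ on $\Y$ with the following property. Let $R$ be a real $\G_{t_*}$-measurable variable with
\begin{equation}\label{eq:R}
\E_\pi\|\L(\theta\,|\,R)-\L(\theta)\|\le\delta^2/2 .
\end{equation}
Let $R'\eqd R$ and a uniform variable $U$ be defined on $(\Y,\nu)$, with $\theta,R',U$ independent. Then there is a Borel map $\Phi:\Y\to\X$ with law $\mu$ such that $R\circ\Phi=R'$, the distance \eqref{eq:goal} is at most $3\delta$, and
\[
\Phi^{-1}(\G_t)\subset\F_t\vee\sigma(R',U)\qquad\text{for all }t\in T.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Choice of $\theta$.} We work backwards in time, starting from $u_0=\infty$ and $\vartheta_0=\xi$. Suppose that $u_j>t_*$ and a finitely valued $\vartheta_j$ have been chosen. As $s$ increases through $\{s\in T:s<u_j\}$, the laws $\L(\vartheta_j|\F_s)$ converge in $L^1$ to $\L(\vartheta_j|\F_{u_j-})$. They lie in a finite-dimensional simplex. We can therefore choose $u_{j+1}<u_j$ in $T$ and a finitely valued, $\F_{u_{j+1}}$-measurable random probability vector $\vartheta_{j+1}$ with
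\[
\E\|\L(\vartheta_j|\F_{u_j-})-\vartheta_{j+1}\|\le2^{-j-3}\delta^2 .
\]
Since $T$ is well-ordered, the procedure reaches $t_*$ after finitely many steps. Relabel the times in increasing order as $t_*=t_1<\cdots<t_n<t_{n+1}=\infty$, and the variables as $\theta_1,\ldots,\theta_{n+1}=\xi$. Then $\theta_k$ is $\F_{t_k}$-measurable for $k\le n$, and
\begin{equation}\label{eq:skeleton}
\sum_{k=2}^{n+1}\E\|\L(\theta_k|\F_{t_k-})-\theta_{k-1}\|\le\delta^2/4 .
\end{equation}
Put $\theta=(\theta_1,\ldots,\theta_{n+1})$.

Now let $R,R',U$ be as in the statement. Put $X_0=R$ and $X_n=X$, and for $1\le k<n$ let $X_k$ be a real variable generating $\G_{t_{k+1}-}$. For $k\ge2$, the vector $\theta_{<k}$ is $\F_{t_k-}$-measurable and $X_{<k}$ is $\G_{t_k-}$-measurable. Causality gives
\[
\L_\pi(\theta_k\,|\,\F_{t_k-}\vee\G_{t_k-})=\L(\theta_k|\F_{t_k-}).
\]
By Jensen's inequality, the $L^1$ distance from $\theta_{k-1}$ to each of $\L_\pi(\theta_k|\theta_{<k},X_{<k})$ and $\L(\theta_k|\theta_{<k})$ is at most the $k$th term of \eqref{eq:skeleton}. Using \eqref{eq:R} for $k=1$, we obtain
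\begin{equation}\label{eq:kernels}
\sum_{k=1}^{n+1}\E_\pi\|\L_\pi(\theta_k|\theta_{<k},X_{<k})-\L(\theta_k|\theta_{<k})\|\le\delta^2 .
\end{equation}

\emph{Step 2: A process with nearly the right law.} Split $U$ into independent uniform variables $U_1,\ldots,U_n,U'$. Put $V_0=R'$. For $1\le k\le n$, use $U_k$ to draw $V_k$ from the kernel $\L_\pi(X_k|\theta_{\le k},X_{<k})$, evaluated at $(\theta_{\le k},V_{<k})$. Compare the sequences
\[
(X_0,\theta_1,X_1,\ldots,X_n,\theta_{n+1})\text{ under }\pi,\qquad (V_0,\theta_1,V_1,\ldots,V_n,\theta_{n+1})\text{ under }\nu .
\]
They have the same initial law, and their transition kernels differ only at the entries $\theta_k$. There the second sequence has kernel $\L(\theta_k|\theta_{<k})$, because $\theta$ is independent of $(R',U)$. Exchange the kernels one at a time, always keeping those of the first sequence on an initial segment. By \eqref{eq:kernels}, the two laws are within $\delta^2$ in total variation.

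\emph{Step 3: Correcting the law.} Apply Lemma \ref{le:repair} to $V$, with $\beta=\L(X_0,\ldots,X_n)$ and the uniform variable $U'$. Put $\Phi=V'_n$, which has law $\mu$. Each $X_k$ is a function of $X_n=X$ and $V'\sim\beta$, so $V'_k=X_k\circ\Phi$ a.s. In particular $R\circ\Phi=R'$. For $t_k\le t<t_{k+1}$,
\[
\Phi^{-1}(\G_t)\subset\sigma(V_k')\subset\sigma(\theta_{\le k},R',U)\subset\F_t\vee\sigma(R',U).
\]
Since $\xi=\theta_{n+1}$, the distance \eqref{eq:goal} is at most $\delta^2+2\delta\le3\delta$.
\end{proof}

The implication (i) $\Rightarrow$ (ii) of Theorem \ref{th:discrete} follows at once.

\begin{theorem}\label{th:wellordered}
If $T$ is well-ordered and $\F_{t_*}$ is nonatomic, then $\overline{\Pi^c_0}=\Pi^c$.
\end{theorem}
\begin{proof}
In Proposition \ref{pr:main}, take $R$ constant and let $U$ be $\F_{t_*}$-measurable, by Lemma \ref{le:uniforms}. Then $\Phi$ is adapted.
\end{proof}

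\begin{corollary}\label{co:atoms}
Let $T=\{1,\ldots,N\}$ or $T=\{1,2,\ldots\}$, with $\FF$ arbitrary. Then $\pi\in\overline{\Pi^c_0}$ if and only if $\pi\in\Pi^c$ and
\begin{equation}\label{eq:atoms}
\pi(A\times B)\in\{0,\nu(A)\}\qquad\text{for all $t$, all atoms $A$ of $\F_t$, and all }B\in\G_t .
\end{equation}
\end{corollary}
\begin{proof}
Condition \eqref{eq:atoms} is closed and holds on $\Pi_0^c$. Conversely, let $\pi\in\Pi^c$ satisfy it, and let $K$ be its operator. Let $C_t$ be the complement of the union of the atoms of $\F_t$. These sets increase with $t$. Taking $\F_0$ trivial, partition $\Y$ into $D_\infty=\bigcap_tC_t^c$ and the countably many sets $D=A\cap C_t\in\F_t$, where $t\in T$ and $A$ is an atom of $\F_{t-1}$.

On $D_\infty$, \eqref{eq:atoms} shows that $K1_B\in\{0,1\}$ for all $B\in\bigcup_t\G_t$, so there $\pi$ is induced by a map. For $D=A\cap C_t$ of positive measure, the coupling $\pi(\cdot\,|\,Y\in D)$ is causal for the times from $t$ on, and $\F_t$ is nonatomic on $D$. Approximate this coupling by Theorem \ref{th:wellordered}, keeping both of its marginals. Patching the maps together gives maps $\Phi$ with law $\mu$ whose couplings converge to $\pi$.

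To see that $\Phi$ is adapted, let $B\in\G_s$. The set $C_s$ is the union of the pieces with $t\le s$, and $1_B\circ\Phi$ is $\F_s$-measurable on each of them. On a piece with $t>s$, the function $K1_B$ is identically $0$ or identically $1$ by \eqref{eq:atoms}, which forces $1_B\circ\Phi=K1_B$ there. The same identity holds on $D_\infty$. Hence $1_B\circ\Phi$ agrees on $C_s^c$ with the $\F_s$-measurable function $K1_B$.
\end{proof}

\section{Continuous time}\label{se:continuous}

In this section and the next, $T=[0,\infty)$. We write $\G_{0+}=\bigcap_{t>0}\G_t$ and $\G_\infty=\G_{\infty-}$.

\subsection{Step couplings}
Given a grid $0=s_0<\cdots<s_n$, put $s_{n+1}=\infty$ and let $\lfloor t\rfloor$ be the largest grid point not exceeding $t$.

\begin{definition}\label{def:delay}
A coupling $K$ is a \emph{step coupling} if, for some finite grid,
\[
KL^2(\G_t)\subset L^2(\F_{\lfloor t\rfloor})\qquad\text{for all }t\ge0.
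\]
A filtered space $(\Y,\nu,\FF)$ is \emph{delayable} if the identity operator $I$ is a limit of step couplings of this space with itself. A process is delayable if its path space, with its law and its augmented filtration, is delayable.
\end{definition}

\begin{lemma}\label{le:step}\leavevmode
\begin{enumerate}[(i)]
\item If $\FF$ or $\GG$ is delayable, then the step couplings are dense in $\Pi^c$.
\item If $h>0$ and $KL^2(\G_t)\subset L^2(\F_{(t-h)^+})$ for all $t$, then $K$ is a limit of step couplings.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $K\in\Pi^c$, and let $D_j\to I$ be step couplings for $\FF$, respectively $\GG$. Then $D_jK$, respectively $KD_j$, are step couplings converging to $K$.

(ii) The operator $\E[\,\cdot\,|\F_{nh}]\,K$ is a step coupling for the grid $0,h,\ldots,nh$, and it converges to $K$ as $n\to\infty$.
\end{proof}

\subsection{Time zero}
When $\F_0$ is trivial, the first piece of $X$ has to be produced gradually. We use the following consequence of Vershik's lacunary isomorphism theorem \cite{Ve68,ES}, and include a proof for completeness.

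\begin{lemma}[Vershik]\label{le:vershik}
Suppose that $\G_{0+}$ is trivial. There are times $\infty=r_1>r_2>\cdots$ tending to $0$ and a Borel map $F:[0,1]^\N\to\X$, carrying the product Lebesgue measure to $\mu$, such that $F^{-1}(\G_{r_k})\subset\sigma(u_j:j\ge k)$ for every $k$. Here $u_1,u_2,\ldots$ are the coordinates.
\end{lemma}
\begin{proof}
By Borel isomorphism we may regard $\X$ as a Borel subset of $[0,1]$. Let $g_r:\X\to[0,1]$ generate $\G_r$, with $g_\infty$ the identity. We will choose times $r_k$ and Borel maps $f_k$ such that, for $X\sim\mu$ and an independent uniform $U$,
\begin{equation}\label{eq:fk}
\big(f_k(g_{r_{k+1}}(X),U),\,g_{r_{k+1}}(X)\big)\eqd\big(g_{r_k}(X),\,g_{r_{k+1}}(X)\big).
\end{equation}
For any such choice, Kolmogorov's theorem gives variables $(Z_k,U_k)_{k\ge1}$ with $Z_k\eqd g_{r_k}(X)$ and $Z_k=f_k(Z_{k+1},U_k)$, where $U_k$ is uniform and independent of $(Z_j,U_j)_{j>k}$. Since $g_{r_{k+1}}$ is a function of $g_{r_k}$, \eqref{eq:fk} implies $Z_k=g_{r_k}(Z_1)$.

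Suppose that $r_1,\ldots,r_k$ and $f_1,\ldots,f_{k-1}$ have been chosen. They determine the law of $(Z_k,U_{<k})$ and express $Z_1$ as a function of this pair. Choose a finitely valued function $\eta$ such that $Z_1$ is within $1/k$ in $L^1$ of a $[0,1]$-valued function of $(\eta(Z_k),U_{<k})$. Put $\bar\eta=\eta(g_{r_k}(X))$. By backward martingale convergence, there is $0<r_{k+1}<\min(r_k,1/k)$ with
\[
\E\|\L(\bar\eta\,|\,\G_{r_{k+1}})-\L(\bar\eta)\|\le1/k .
\]
To define $f_k(z,u)$, split $u$ into three independent uniform parts. Use the first to draw a value $q(u)$ from $\L(\bar\eta)$. Use the second to turn $q(u)$, by a maximal coupling, into a sample $i$ from $\L(\bar\eta\,|\,g_{r_{k+1}}=z)$. Use the third to draw $f_k(z,u)$ from $\L(g_{r_k}\,|\,g_{r_{k+1}}=z,\ \bar\eta=i)$. Then \eqref{eq:fk} holds, and $\PP(\eta(Z_k)\ne q(U_k))\le1/k$. Thus $Z_1$ is within $2/k$ in $L^1$ of a function of $U_{\le k}$.

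It follows that $Z_1=F(U_1,U_2,\ldots)$ for a Borel map $F$. Each $Z_k$ is then a function of $(U_j)_{j\ge1}$. Since $(Z_k,(U_j)_{j\ge k})$ is independent of $U_{<k}$, we conclude that $Z_k=\E[Z_k\,|\,U_j:j\ge k]$.
\end{proof}

\subsection{Denseness}
The next theorem does not assume delayability.

\begin{theorem}\label{th:stepdense}
Assume one of the following:
\begin{enumerate}[(a)]
\item $\F_0$ is nonatomic.
\item $\F_t$ is nonatomic for every $t>0$, and $\G_{0+}$ is trivial.
\end{enumerate}
Then every step coupling belongs to $\overline{\Pi^c_0}$. In particular $\nu\times\mu\in\overline{\Pi^c_0}$, so $\Pi^c_0$ is nonempty.
\end{theorem}
\begin{proof}
Let $\pi$ be a step coupling with grid $s_0,\ldots,s_n$. It is causal for the finite filtrations $(\F_{s_k})_{k=0}^n$ and $(\G_{s_{k+1}-})_{k=0}^n$. A map adapted for these is adapted for $\FF$ and $\GG$, so case (a) follows from Theorem \ref{th:wellordered}.

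In case (b), fix $\xi$ and $\delta$, and let $\theta$ be given by Proposition \ref{pr:main} for the finite filtrations. Since $\G_{0+}$ is trivial, there is $0<r<s_1$ such that a variable $R$ generating $\G_r$ satisfies \eqref{eq:R}. Take $F$ and $(r_k)$ from Lemma \ref{le:vershik}. By Lemma \ref{le:uniforms}, there are uniform variables $U,U_1,U_2,\ldots$, independent of each other and of $\theta$, such that $U$ is $\F_r$-measurable and $U_k$ is $\F_{r\wedge r_{k+1}}$-measurable.

The map $\Psi=F(U_1,U_2,\ldots)$ is $\F_r$-measurable and has law $\mu$. It is adapted, because $\G_0$ is trivial and, for $r_{k+1}\le t<r_k$,
\[
\Psi^{-1}(\G_t)\subset\sigma(U_j:j\ge k)\subset\F_{r_{k+1}}\subset\F_t .
\]
Apply Proposition \ref{pr:main} with $R'=R\circ\Psi$ and $U$. It gives a map $\Phi$ with law $\mu$ for which \eqref{eq:goal} is at most $3\delta$. For $t\ge r$ we have
\[
\Phi^{-1}(\G_t)\subset\F_{\lfloor t\rfloor}\vee\sigma(R',U)\subset\F_t .
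\]
For $t<r$, the identity $R\circ\Phi=R\circ\Psi$ gives $\Phi^{-1}(\G_t)=\Psi^{-1}(\G_t)\subset\F_t$. Thus $\Phi$ is adapted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:continuous}]
Work on the path spaces, with the augmented filtrations. Lemma \ref{le:step}(i) and Theorem \ref{th:stepdense} show that (ii) implies (i). If (ii) fails, take an atom $A$ of $\F_0$ and a set $B\in\G_0$ with $0<\mu(B)<1$. Every $\pi\in\overline{\Pi^c_0}$ satisfies $\pi(A\times B)\in\{0,\nu(A)\}$, while the causal coupling $\nu\times\mu$ does not.

Brownian motion is delayable by Proposition \ref{pr:examples} below, and every process adapted to it has a trivial germ. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ahead}]
For $h\ge0$, let $C_h$ and $M_h$ denote the sets $\Pi^c$ and $\overline{\Pi^c_0}$ formed with $(\F_{t+h})_{t\ge0}$ in place of $\FF$. By Lemma \ref{le:step}(ii) and Theorem \ref{th:stepdense}(a),
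\begin{equation}\label{eq:sandwich}
C_h\subset M_{h'}\subset C_{h'}\qquad\text{for }0\le h<h' .
\end{equation}
Right-continuity gives $C_0=\bigcap_{h>0}C_h$, and the first assertion follows.

Fix a countable base of the topology of $\Pi(\nu,\mu)$. If $M_h\ne C_h$, some basic open set meets $C_h$ and misses $M_h$. By \eqref{eq:sandwich}, no open set can do this for two different values of $h$. So $M_h=C_h$ for all but countably many $h$.
\end{proof}

\section{Delayable filtrations}\label{se:examples}

Recall that $\FF\subset\HH$ is \emph{immersed} in $\HH$ if $\H_t$ and $\F_{\infty-}$ are conditionally independent given $\F_t$ for all $t$.

\begin{proposition}\label{pr:examples}\leavevmode
\begin{enumerate}[(i)]
\item Every $\R^d$-valued L\'evy process is delayable. This remains true if its filtration is enlarged at time zero by an independent random variable.
\item Every $\R^d$-valued Gaussian process is delayable.
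\item A process whose filtration is immersed in a delayable filtration is delayable.
\item If $(\Y,\nu,\FF)$ is delayable and $\nu'\ll\nu$ on each $\F_t$, then $(\Y,\nu',\FF)$ is delayable, provided that $\FF$ generates the Borel sets under $\nu'$, as it does on path space.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\widetilde Y$ be an independent copy of $Y$, and put $Y^h_t=\widetilde Y_{t\wedge h}+Y_{(t-h)^+}$. Leave the additional variable, if any, unchanged. Then $Y^h\eqd Y$, and the coupling of $Y$ with $Y^h$ satisfies the hypothesis of Lemma \ref{le:step}(ii) with lag $h/2$. For each $t$ we have $Y^h_t\to Y_t$ in probability as $h\to0$. Testing against bounded continuous functions of finitely many coordinates, which are dense in $L^2$, shows that the couplings converge to $I$.

(ii) Let $H$ be the closed linear span of the centered components of the process. Let $H_t$ be the intersection, over $s>t$, of the closed spans up to time $s$. For a contraction $C$ on $H$, the second quantization $\Gamma(C)$ is the Markov operator determined by
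\[
\Gamma(C)\exp\big(g-\tfrac12\|g\|^2\big)=\exp\big(Cg-\tfrac12\|Cg\|^2\big),\qquad g\in H;
\]
see \cite[Chapter 4]{Ja}. The map $\Gamma$ is strongly continuous, and it sends the projection onto a closed subspace $H'$ to the conditional expectation given $\sigma(H')$. Consequently $\F_t=\sigma(H_t)$. The formula also shows that $\Gamma(C)$ maps $L^2(\F_t)$ into $L^2(\sigma(CH_t))$.

The Erdos density theorem (\cite{Er}, see also \cite[Chapter 3]{Da}) says that, for any chain of closed subspaces of a Hilbert space, the identity is a strong limit of finite-rank contractions leaving every member of the chain invariant. Let $C$ be such a contraction for $(H_t)$. The spaces $CH_t$ increase within a finite-dimensional space, so they are constant on each open interval $(s_k,s_{k+1})$ of some finite grid. For $t\in[s_k,s_{k+1})$ and every $u\in(s_k,s_{k+1})$ we get $CH_t\subset CH_u\subset H_u$, whence $CH_t\subset H_{s_k}$. Thus $\Gamma(C)$ is a step coupling, and these couplings approximate $I$.

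(iii) Let $\FF^Y$ be immersed in $\HH$, and let $D_j\to I$ be step couplings for $\HH$. Put $Jg=g(Y)$. Then $J$ maps $L^2(\F_t)$ into $L^2(\H_t)$, and immersion says that $J^*$ maps $L^2(\H_t)$ into $L^2(\F_t)$. Hence $J^*D_jJ$ are step couplings converging to $J^*J=I$.

(iv) First suppose that $\nu'=Z\nu$. Let $D_j\to I$ be step couplings for $\nu$, with joint laws $\pi_j$. Contractions which converge weakly to $I$ converge strongly. So $D_j$ and $D_j^*$ tend to $I$ strongly in $L^2(\nu)$, and hence in $L^1(\nu)$. Let $(Y,Y')$ have law $Z(y)\pi_j(dy,dy')$. Then $Y\sim\nu'$, and the law $(D_j^*Z)\nu$ of $Y'$ tends to $\nu'$ in total variation. Moreover, for Borel sets $A$ and $B$,
\[
\PP(Y\in A,\ Y'\in B)=\int_AZ\,D_j1_B\,d\nu\to\nu'(A\cap B).
\]
Let $s_0,\ldots,s_n$ be the grid of $D_j$, and let $g_k$ generate $\F_{s_{k+1}-}$, with $g_n$ the identity. Apply Lemma \ref{le:repair} to $(0,g_0(Y'),\ldots,g_n(Y'))$, taking for $\beta$ the law of $(0,g_0,\ldots,g_n)$ under $\nu'$. We obtain $Y''\sim\nu'$ with $\PP(Y''\ne Y')\to0$ as $j\to\infty$, such that $g_k(Y'')$ is a function of $g_{\le k}(Y')$ and a uniform variable independent of $(Y,Y')$.

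If $f$ is bounded and $\F_{s_{k+1}-}$-measurable, then $\E[f(Y'')|Y]=D_j\tilde f(Y)$ for some bounded $\F_{s_{k+1}-}$-measurable $\tilde f$. This is $\F_{s_k}$-measurable. So the laws of $(Y,Y'')$ are step couplings for $\nu'$, and they converge to $I$.

In general, fix $r$. The measure $\nu'$ agrees on $\F_r$ with a measure $Z_r\nu$. Let $D_j\to I$ be step couplings for $Z_r\nu$. They preserve $L^2(\F_r)$, which is the same space for both measures. Thus $D_j\E_{\nu'}[\,\cdot\,|\F_r]$ are step couplings for $\nu'$ converging to $\E_{\nu'}[\,\cdot\,|\F_r]$. Let $r\to\infty$.
\end{proof}

\begin{example}
Consider a Markovian SDE with Lipschitz coefficients, driven by a L\'evy process and started from an independent initial value. The solution is Markov in the filtration generated by the noise and the initial value, so its own filtration is immersed in that one. It is therefore delayable, with no ellipticity needed. By (iv), so is every process whose law is locally absolutely continuous with respect to such a solution. This includes the weak solution of Tsirelson's equation, and the measure of Dubins, Feldman, Smorodinsky and Tsirelson \cite{DFST}, whose filtration is not Brownian.
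\end{example}

\section{Counterexamples}\label{se:counter}

\subsection{Two jumps}
A simple example shows what can go wrong. Postponing one of its two jumps forces the other to occur earlier.

\begin{example}
Let $\tau$ be uniform, and let $\sigma,\xi_1,\xi_2$ be fair signs, all independent. Put
\[
Y_t=\big(\tau,\ \xi_11_{\{t\ge1+\tau\}},\ \xi_21_{\{t\ge3-\tau\}}\big),\qquad X_t=(Y_t,\sigma).
\]
Then $Y_0$ is nonatomic and $X$ is compatible with $Y$. Let $X'\eqd X$ be adapted to $\FF^Y$, with parameters $\tau',\sigma',\xi_1',\xi_2'$. Both $\tau'$ and $\sigma'$ are functions of $\tau$, say $\sigma'=f(\tau)$. Since $\sigma'$ and $\tau'$ are independent,
\[
\PP(\tau'=\tau)\le\PP(\sigma'=f(\tau'))=\tfrac12 .
\]
On $\{\tau'<\tau\}$, the sign $\xi_1'$ is a function of $\tau$. On $\{\tau'>\tau\}$, the sign $\xi_2'$ is a function of $(\tau,\xi_1)$. Hence $\PP(\xi_1'=\xi_1,\ \xi_2'=\xi_2)\le3/4$, and $(Y,X)$ is not approximable.
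\end{example}

The argument above uses the scarcity of randomness in $Y$. The next construction withstands any amount of independent randomness, and it needs only a decreasing sequence of deterministic times.

\subsection{Split words}
Fix an integer $a\ge3$ and put $b=a^2$. Let $\rho:\{0,1\}^b\to\{0,1\}^a$ be the projection on the first $a$ coordinates. The split-word process $(B_n,e_n)_{n\ge0}$, in which larger $n$ means earlier time, is defined as follows. For every $N$, the word $B_N$ is a uniformly distributed function from $\{0,1\}^N$ to $\{0,1\}^b$. The variables $e_{N-1},\ldots,e_0$ are independent fair bits, independent of $B_N$, and
\[
B_n=B_{n+1}(e_n,\cdot)\qquad\text{for }n<N.
\]
These laws are consistent in $N$. The vector $(e_{N-1},\ldots,e_0)$ is independent of $\K_N=\sigma(B_n,e_n:n\ge N)$. Put $A_n=\rho\circ B_n$.

The $\sigma$-field $\bigcap_N\K_N$ is trivial. Indeed, given $\K_N$, the word $B_j$ is a uniform choice among the $2^{N-j}$ i.i.d.\ blocks of $B_N$. By the law of large numbers, the conditional law of $(B_j,e_{<j})$ tends to its unconditional law as $N\to\infty$. These vectors generate increasing $\sigma$-fields which exhaust $\K_0$.

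\begin{proposition}\label{pr:words}
Let $W$ be a random element of a Polish space, independent of $\K_0$, and put $\H_n=\sigma(W,A_k,e_k:k\ge n)$. If $(B'_n)_{n\ge0}\eqd(B_n)_{n\ge0}$ and each $B'_n$ is $\H_n$-measurable, then
\[
p:=\PP\big(\rho(B_0')=A_0\big)\le5/a .
\]
\end{proposition}
\begin{proof}
Fix $\epsilon>0$. The $\sigma$-fields $\sigma(A_N,e_{<N})$ increase with $N$ and, together with $W$, generate $\H_0$. So there is a finitely valued function $\kappa$ of $W$ such that, for all large $N$, some function $f_N$ satisfies
\[
\PP\big(B_0'\ne f_N(\kappa,A_N,e)\big)\le\epsilon,\qquad e:=(e_{N-1},\ldots,e_0).
\]
Fix such an $N$, and put $L=2^N$.

For $n<N$, let $e'_n$ be the least $i\in\{0,1\}$ with $B_n'=B'_{n+1}(i,\cdot)$. It is measurable with respect to $\H_n=\H_N\vee\sigma(e_{N-1},\ldots,e_n)$. Hence $(e'_{N-1},\ldots,e_0')=\varphi(e)$ for an $\H_N$-measurable random map $\varphi:\{0,1\}^N\to\{0,1\}^N$ whose $j$th coordinate depends only on the first $j$ arguments. There are $2^{2+4+\cdots+2^N}<2^{2L}$ such maps. We have $B_0'=B_N'(\varphi(e))$ and $A_0=A_N(e)$.

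Define the $\H_N$-measurable random set
\[
G=\big\{v\in\{0,1\}^N:\ B_N'(\varphi(v))=f_N(\kappa,A_N,v)\ \text{ and }\ \rho(B_N'(\varphi(v)))=A_N(v)\big\}.
\]
Since $e$ is uniformly distributed and independent of $\H_N$,
\[
\E|G|=L\,\PP(e\in G)\ge(p-\epsilon)L .
\]
Let $\mathrm H$ denote entropy in bits. Then $\mathrm H(\varphi,G)\le3L$. We now bound the entropies of $A_N$ and $B_N'$.

The word $A_N$ is constant on each fibre of $\varphi|_G$. Given $(\varphi,G)$, it is therefore determined by $|\varphi(G)|+L-|G|$ letters, and so
\[
aL=\mathrm H(A_N)\le3L+a\,\E\big[|\varphi(G)|+L-|G|\big].
\]
Given $(\varphi,G,\kappa,A_N)$, the word $B'_N$ is known on $\varphi(G)$, and so
\[
bL=\mathrm H(B_N')\le3L+\mathrm H(\kappa)+aL+b\,\E\big[L-|\varphi(G)|\big].
\]
Divide these inequalities by $aL$ and $bL$ respectively, and add them. This gives
\[
p-\epsilon\le\frac{\E|G|}{L}\le\frac3a+\frac{3+a}{b}+\frac{\mathrm H(\kappa)}{bL}.
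\]
Let $N\to\infty$, with $\kappa$ fixed, and then let $\epsilon\to0$. Finally, $(3+a)/b\le2/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:discrete}]
Theorem \ref{th:wellordered} gives (i) $\Rightarrow$ (ii). Suppose that $T$ is not well-ordered, and choose $s_0>s_1>\cdots$ in $T$. Let $n(t)=\min\{n:s_n\le t\}$, take $a=6$ and $W$ uniform, and put
\[
Y_t=(W,A_{n(t)}),\qquad X_t=B_{n(t)} .
\]
When no $s_n$ is at most $t$, replace the words by a constant symbol. The $\sigma$-field $\bigcap_t\F^Y_t$ contains $\sigma(W)$, so it is nonatomic. The words $A_{<n}$ are functions of $A_n$ and of $e_{<n}$, and $e_{<n}$ is independent of $\K_n\vee\sigma(W)$. Hence $X$ is compatible with $Y$.

If $X'\eqd X$ is adapted, then $B_n'=X'_{s_n}$ is $\H_n$-measurable, so $\PP(\rho(B_0')=A_0)\le5/6$ by Proposition \ref{pr:words}. For $X$ itself this probability is $1$. It depends continuously on the coupling, so $(Y,X)$ is not approximable.
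\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Choose $a\ge3$ with $5/a\le\epsilon/2$. Let $W$ be a Brownian motion independent of $\K_0$, and let $\iota$ be an injection of the countable set of all words into $[1,2]$. On $[2^{-n-1},2^{-n})$ put $y_t=\iota(A_n)$ and $x_t=\iota(B_n)$, and put $y_t=x_t=1$ for $t\ge1$. Define
\[
Y_t=\int_0^ty_s\,dW_s,\qquad X_t=\int_0^tx_s\,dW_s .
\]
The quadratic variation of each process reveals its volatility, and hence $W$. For $t>0$, let $n$ be the least nonnegative integer with $2^{-n-1}\le t$. Then
\[
\F^Y_t=\sigma(W_s:s\le t)\vee\sigma(A_k:k\ge n),\qquad \F^X_t=\sigma(W_s:s\le t)\vee\sigma(B_k:k\ge n).
\]
The whole path $Y$ is determined by $\F^Y_t$, the bits $e_{<n}$, and the increments of $W$ after $t$. The last two are jointly independent of $\F^X_t\supset\F^Y_t$, so $X$ is compatible with $Y$. The germs are trivial, because $W$ and $\K_0$ are independent and both $\F^W_0$ and $\bigcap_N\K_N$ are trivial. Adapted copies of $X$ exist by Theorem \ref{th:stepdense}(b).

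Identify $\{0,1\}^a$ with a set of integers, and choose Borel functions $g,h$ on $C(\R_+)$ with $g(Y)=A_0$ and $h(X)=\rho(B_0)$. Thus $g(Y)=h(X)$ a.s. Let $X'\eqd X$ be adapted to $\FF^Y$, possibly enlarged by an independent variable $W'$. The word $B'_n$ can be read off from the quadratic variation of $X'$ before time $2^{-n}$. So Proposition \ref{pr:words} applies, with $(W,W')$ in place of $W$, and gives
\[
\PP\big(g(Y)=h(X')\big)\le\epsilon/2 .
\]
By the theorems of Lusin and Tietze, there are continuous functions $\tilde g,\tilde h$ which agree with $g,h$ outside sets of measure at most $\epsilon/4$ under $\nu,\mu$ respectively. Put $c(y,x)=|\tilde g(y)-\tilde h(x)|\wedge1$. For every coupling $\pi$ of $\nu$ and $\mu$, the integral $\int c\,d\pi$ is within $\epsilon/2$ of $\pi(g\ne h)$. This proves (i) and (ii).
\end{proof}

\end{document}
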